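\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Antiproton-Proton Attraction and Annihilation in Radiative J$/\psi$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $p\bar p$ pairs from $J/\psi\to\gamma p\bar p$ show a narrow threshold peak
in the $^1S_0$ wave. Does this peak require an attraction, or could annihilation
produce it? The question has been studied with particular potentials. Here it is
answered for all local, energy independent optical potentials and a short-range
source of definite isospin. If the attractive part of the potential is too weak
to bind, annihilation and repulsion of any strength and shape can at most double
the enhancement due to that part alone. Without attraction the squared amplitude
never falls below one half of its threshold value, whereas the BES line shape
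falls by a factor of 10 to 28 within 100~MeV. Lower limits on the attraction and
a sufficient condition for it to bind follow. Extended sources and isospin
interference are also bounded.
\end{abstract}

\maketitle

Slow nucleon-antinucleon ($N\bar N$) pairs are subject to meson exchange forces
and to annihilation. Both are strong, and their effects are hard to tell apart.
For instance, absorption alone makes a production amplitude decrease from its
threshold value, just as an attraction does. The distinction matters, since only
an attraction can lead to baryonium. The most pronounced effect of this kind was
found by the BES Collaboration~\cite{bai03} in the decay
\begin{equation}
\label{decay}
J/\psi\rightarrow\gamma p\bar p .
\end{equation}
A later partial wave analysis~\cite{abl12} gave $J^{PC}=0^{-+}$ for the
threshold peak, which selects the $^1S_0$ state of the pair. Its two isospin
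components are denoted by $^{11}S_0$ and $^{31}S_0$.

Loiseau and Wycech~\cite{loi05} attributed the peak to a strong $^1S_0$
attraction, with a possible quasi-bound state in the $^{11}S_0$ wave. They showed
that the attraction of the Paris potential is sufficient to describe the data.
This letter proves that an attraction is necessary, and determines how strong it
must be, without selecting a potential.

The available descriptions of decay~(\ref{decay}) do not agree on its mechanism.
The $^{11}S_0$ quasi-bound state is retained in later work with the Paris
model~\cite{elb09,ded18}. In Ref.~\cite{bug04} the peak is regarded as a cusp
related to annihilation, and in Refs.~\cite{zou04,che08} the stress is put on pion
exchange. A J\"ulich potential with no state near threshold fits the peak in the
Watson-Migdal approximation~\cite{sib05}, but fails when the Jost function is
used~\cite{kan15}. Chiral potentials refitted to the spectrum bind in the
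$^{31}S_0$ wave~\cite{kan15,dai18}, while Ref.~\cite{yan23} describes the related
meson spectra as a threshold effect. In Ref.~\cite{mil17} the peak comes from a
cancellation of two isospin amplitudes. The survey of Ref.~\cite{car23} finds
large differences between the optical models. It also notes that their strong
isoscalar attraction does not seem to be required by the partial wave analysis
of the scattering data~\cite{zho12}.

The general results known to us do not settle the matter. The dispersion method
of Ref.~\cite{gas04} needs an elastic final state interaction. The standard
estimates of the Jost function~\cite{new82} involve the modulus of the potential
and grow exponentially with the absorption. The unitarization of Sommerfeld
factors~\cite{blu16} limits annihilation cross sections rather than the shape of a
production spectrum.

The results obtained below are the following. Let $\E(q)$ be the ratio of the
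squared production amplitude at threshold to that at relative momentum $q$. Let
$\E_*(q)$ be the same ratio for the attractive part of the potential taken alone.
If that part is too weak to bind, then $\E\le 2\E_*/(1+\eta^2)$ at every momentum,
where $\eta$ is the inelasticity. Neither the strength nor the range of the
annihilation enters. In particular $\E\le2$ when there is no attraction, far
below the BES values. Even for a cautious choice of the BES parameters, the
attraction alone must either bind or have a scattering length below $-0.79$~fm.
A second inequality, which involves the complex scattering length, tells when it
must bind. Finally, a model without attraction would need either a source of
effective radius above 1.2~fm or an isospin interference, and the latter implies
a large $\gamma n\bar n$ rate.

\textit{The allowed potentials}.
We consider a $^1S_0$ wave of definite isospin. As in Ref.~\cite{kan15}, the
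Coulomb force and the neutron-proton mass difference are neglected. The radial
equation is
\begin{equation}
\label{radial}
u''=(V-q^2)u,\quad V=U-iW,\quad W\ge0 ,
\end{equation}
where $V(r)$ is the optical potential multiplied by the proton mass $m_p$, and $U$
is real. Every potential is supposed to be bounded in modulus by
$Ce^{-\beta r}/r$ with some positive $C$ and $\beta$. These constants do not appear
in the results. The Dover-Richard and Kohno-Weise models (see
Ref.~\cite{car23}) and the model of Ref.~\cite{mil17} are of this type.

The attraction is represented by a real potential $U_*$ with
\begin{equation}
\label{class}
U_*(r)\le0,\qquad P(r)\equiv U(r)-U_*(r)\ge0 .
\end{equation}
The basic choice is the attractive part, $U_*=\min(U,0)$, but any deeper potential
may be used. Quantities calculated with $U_*$ in place of $V$ carry a subscript
star, and a bar denotes complex conjugation. We call $U_*$ subcritical if it has
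neither a bound state nor a zero-energy resonance. By the Sturm theorem this means
that its zero-energy solution $\psi$ with $\psi(\infty)=1$ is positive for all
$r\ge0$. The potential $U_*=0$ is subcritical.

\textit{Final state interactions}.
Let $u$ solve Eq.~(\ref{radial}) with $u(0)=0$ and $u'(0)=1$, and let $v$ be the
same solution at $q=0$. The Jost function is~\cite{new82}
\begin{align}
\label{jost}
F(q)&=\lim_{r\to\infty}e^{iqr}(u'-iqu)\nonumber\\
&=1+\int_0^\infty e^{iqr}Vu\,dr .
\end{align}
The scattering matrix is $S=F(-q)/F(q)$, and $\eta=|S|$. The scattering length $a$
is defined by $v\to F(0)(r-a)$ at large $r$. For a point source the production
amplitude $T(q)$ is proportional to $1/F(q)$, and the enhancement is
\begin{equation}
\label{enh}
\E(q)\equiv\frac{|T(0)|^2}{|T(q)|^2}=\frac{|F(q)|^2}{|F(0)|^2}.
\end{equation}

The main statement is this. If conditions~(\ref{class}) hold with a subcritical
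$U_*$, then $F(0)\ne0$ and, for every $q>0$,
\begin{align}
\label{main}
\E(q)&\le\frac{2}{1+\eta(q)^2}\,\E_*(q)\le 2\,\E_*(q),\\
\label{main2}
\E(q)&\le\big(1+2q\,|\im a|\big)\,\E_*(q).
\end{align}

It is enough to prove it for bounded potentials of finite range. Indeed, one may
set $V$ and $U_*$ to zero outside $[\epsilon,1/\epsilon]$. This preserves
conditions~(\ref{class}), and the weakened $U_*$ is still subcritical. For
$\epsilon\to0$ the Volterra series give the convergence of the regular solutions,
of their derivatives, of the Jost functions and of $aF(0)$. The inequalities
derived below therefore pass to the limit. The proof has three steps.

First, we compare the outgoing wave in $U_*$ with the zero-energy one. Let $f$ be
the solution for $U_*$ which equals $e^{iqr}$ at large $r$. Since $U_*$ is real,
$\im(f'\bar f)=q$, and $\alpha=|f|$ never vanishes. Put
\begin{equation}
\label{milne}
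p=\frac{\alpha'}{\alpha},\qquad \kappa=\frac{q}{\alpha^2},\qquad
y=\frac{\psi'}{\psi},
\end{equation}
so that $f'/f=p+i\kappa$. This is the amplitude-phase form of
Milne~\cite{mil30}. At the origin $f(0)=F_*(q)$ and $\psi(0)=F_*(0)$. The function
$g=f'/f-iq$ obeys $g'=U_*-g^2-2iqg$, while $y'=U_*-y^2$. Both vanish beyond the
range, and hence
\begin{align}
\label{riccati}
g(r)&=\int_r^\infty e^{2iq(t-r)}\big(|U_*|+g^2\big)\,dt,\nonumber\\
y(r)&=\int_r^\infty \big(|U_*|+y^2\big)\,dt\ge0 .
\end{align}
It follows that $d=\max(|g|-y,0)$ satisfies
$d(r)\le\int_r^\infty(|g|+y)\,d(t)\,dt$. The Gronwall inequality gives $d=0$. As
$p=\re g$, one has
\begin{equation}
\label{py}
p(r)\le y(r)\quad\mbox{for all } r .
\end{equation}

Second, we write the full problem in terms of bilinear quantities. Define
$\nu=\alpha u$ and $X=\alpha u'-\alpha'u$. The real part of the Riccati equation
for $f'/f$ gives $\alpha''=(U_*-q^2+\kappa^2)\alpha$. Equation~(\ref{radial}) then
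becomes
\begin{equation}
\label{first}
\nu'=X+2p\nu,\qquad X'=(P-iW-\kappa^2)\nu .
\end{equation}
Introduce four real functions $n,b,j,h$ by
\begin{equation}
\label{bilinear}
n=|\nu|^2,\quad b-ij=X\bar\nu,\quad h=|X|^2+\kappa^2n .
\end{equation}
From Eqs.~(\ref{first}) and $\kappa'=-2p\kappa$ one finds
\begin{align}
\label{system}
n'&=4pn+2b,\nonumber\\
b'&=Pn+2pb+h-2\kappa^2n,\nonumber\\
j'&=Wn+2pj,\nonumber\\
h'&=2Pb+2Wj .
\end{align}
At the origin $n=b=j=0$ and $h=|F_*(q)|^2$. Beyond the range $\alpha=1$ and
$h=|u'|^2+q^2|u|^2$, so that Eq.~(\ref{jost}) yields
\begin{equation}
\label{outside}
|F(\pm q)|^2=h\pm2qj .
\end{equation}
The third of Eqs.~(\ref{system}) shows that $j\ge0$. Thus $F(q)\neq0$ and
$\eta\le1$.

For the column $Z=(n,b,j,h)$ the system reads $Z'=M(p)Z-2\kappa^2n\,e$, where
$e=(0,1,0,0)$ and
\begin{equation}
\label{matrix}
M(p)=\begin{pmatrix}
4p&2&0&0\\ P&2p&0&1\\ W&0&2p&0\\ 0&2P&2W&0
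\end{pmatrix}.
\end{equation}
The same construction applies at zero energy, with $u,\alpha,p,\kappa$ replaced
by $v,\psi,y,0$. Let $\tilde Z$ be the resulting column multiplied by the constant
$\E_*(q)$. It obeys $\tilde Z'=M(y)\tilde Z$ and has the same initial value as $Z$.

Third, we use the signs in Eq.~(\ref{matrix}). All off-diagonal elements of $M$
are non-negative. For such a matrix, a solution of $D'=MD+s$ has non-negative
components whenever $D(0)$ and $s$ do. To see it, remove the diagonal of $M$ by
integrating factors and iterate the resulting Volterra equation: every term is
non-negative. This is the linear case of Kamke's comparison
principle~\cite{kam32}.

Applied to $\tilde Z$, it gives $\tilde Z\ge0$. Hence $\tilde h$ does not decrease,
and $|F(0)|\ge F_*(0)>0$. The difference $D=\tilde Z-Z$ vanishes at the origin and
satisfies
\begin{equation}
\label{difference}
D'=M(p)D+\big[M(y)-M(p)\big]\tilde Z+2\kappa^2n\,e .
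\end{equation}
The last two terms are non-negative by Eq.~(\ref{py}). Therefore $D\ge0$, and in
particular $h\le\tilde h$ and $j\le\tilde j$. Beyond the range
\begin{equation}
\label{tildes}
\tilde h=\E_*|F(0)|^2,\qquad \tilde j=-\E_*|F(0)|^2\,\im a .
\end{equation}
By Eq.~(\ref{outside}), $h=(1+\eta^2)|F(q)|^2/2$, and $h\le\tilde h$ is
Eq.~(\ref{main}). The relation $h+2qj\le\tilde h+2q\tilde j$ is
Eq.~(\ref{main2}). This completes the proof.

Little is lost in these bounds. For $V=U_*$ the first inequality
in~(\ref{main}) is an equality at all momenta. The largest enhancement available
with $U\ge U_*$ thus lies between $\E_*$ and $2\E_*$. That inequality is also exact
to first order in $q$ for every $V$, since both sides equal
$1+2q|\im a|+O(q^2)$. Finally, take the limit of a thin absorbing shell,
$V=-i\delta(r-r_1)/r_1$, and $qr_1=\pi/4$. Then $F(0)=1-i$ and
$F(q)=1+2(1-i)/\pi$, which gives
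\begin{equation}
\label{shell}
\E=\frac12+\frac2\pi+\frac4{\pi^2}>1.54 .
\end{equation}
The best constant that could replace 2 is therefore between 1.54 and 2.

The condition on $U_*$ cannot be dropped. A square well of depth $K^2$ and radius
$R$ has $F(0)=\cos KR$ and $|F(q)|\le1$. For $KR=\pi$ it binds and gives
$\E_*\le1$, while the shallower wells with $KR$ near $\pi/2$ give an arbitrarily
large $\E$.

\textit{The strength of attraction}.
One more estimate is needed to turn Eq.~(\ref{main}) into simple numbers. The
hypotheses are the same. The inequality $\tilde b\ge0$ means
$\re(v'\bar v)\ge y|v|^2\ge0$. Thus $|v|$ does not decrease and has no zero at
$r>0$. The ratio $w=u/v$ obeys
\begin{equation}
\label{w}
(v^2w')'=-q^2v^2w,\quad w(0)=1,\quad w'(0)=0 .
\end{equation}
The derivative of $|w'|^2+q^2|w|^2$ equals $-4|w'|^2\,\re(v'/v)$, which is not
positive. Hence
\begin{equation}
\label{sonin}
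|w'|^2+q^2|w|^2\le q^2 .
\end{equation}
This is Sonin's argument~\cite{sze75}, used here with a complex coefficient.

Apply it first to $V=U_*$. Then $w$ is real, so that $|(e^{iqr}w)'|\le q$ and
$|e^{iqr}w-1|\le qr$. Equation~(\ref{jost}) gives
\begin{equation}
\label{fstar}
|F_*(q)-F_*(0)|\le q\int_0^\infty r|U_*|\,v_*\,dr .
\end{equation}
The integrand is the derivative of $v_*-rv_*'$. The integral is therefore
$-a_*F_*(0)$, and $a_*\le0$. It follows that $\E_*\le(1+q|a_*|)^2$ and
\begin{equation}
\label{length}
\E(q)\le2\,\big(1+q|a_*|\big)^2 .
\end{equation}

Suppose next that $|U_*|$ does not increase with $r$. The quantity
$u_*'^2+(q^2+|U_*|)u_*^2$ has the differential $u_*^2\,d|U_*|\le0$. It equals 1 at
the origin and $|F_*(q)|^2$ at infinity, so that $|F_*(q)|\le1$. Moreover $v_*$ is
concave, and $v_*\le r$. Equation~(\ref{jost}) then gives $F_*(0)\ge1-B$, where
$B=\int_0^\infty r|U_*|\,dr$ is the Bargmann integral~\cite{bar52}. One obtains
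\begin{equation}
\label{bargmann}
\E(q)\le\frac{2}{F_*(0)^2},\qquad B\ge1-\sqrt{2/\E(q)} .
\end{equation}
If $U_*$ is a square well whose depth is a fraction $\lambda<1$ of that needed to
bind, the first of these relations reads
\begin{equation}
\label{well}
\E(q)\le\frac{2}{\cos^2(\pi\sqrt\lambda/2)},
\end{equation}
whatever the radius of the well.

Equation~(\ref{sonin}) for the full potential provides a test of binding. Put
$\chi=wF(0)/F(q)$. Then, at every radius,
\begin{equation}
\label{test}
\E(q)\,\big(|\chi'|^2+q^2|\chi|^2\big)\le q^2 .
\end{equation}
The function $\chi$ is the ratio of the two solutions which behave at infinity as
$(Se^{iqr}-e^{-iqr})/2iq$ and $r-a$. At a given radius it is fixed by $S(q)$, by
$a$ and by the potential outside that radius. If $V$ vanishes beyond $R$, a simpler
form is available. With $\ell=R-a=v(R)/v'(R)$ one has
\begin{equation}
\label{match}
e^{-iqR}\,\frac{F(q)}{F(0)}=(1-iq\ell)\,w(R)+\ell\,w'(R).
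\end{equation}
The Schwarz inequality and Eq.~(\ref{sonin}) give
\begin{equation}
\label{binding}
\E(q)\le1+2q|\im a|+2q^2|R-a|^2 .
\end{equation}
If Eq.~(\ref{test}) or Eq.~(\ref{binding}) is violated, the attractive part of the
potential has a bound state or a zero-energy resonance.

\textit{Results}.
After removal of the kinematic factors, the $S$-wave signal of Ref.~\cite{bai03} is
described by
\begin{equation}
\label{bw}
|T|^2\propto\big[(M_{p\bar p}^2-M_0^2)^2+M_0^2\Gamma^2\big]^{-1},
\end{equation}
with $M_{p\bar p}^2=4(m_p^2+q^2)$, $M_0=1859^{+3}_{-10}{}^{+5}_{-25}$~MeV and
$\Gamma<30$~MeV. The $0^{-+}$ component of Ref.~\cite{abl12}, fitted with no
separate final state factor, has $M_0=1861\pm1^{+13}_{-4}$~MeV and
$\Gamma<32$~MeV. We use Eq.~(\ref{bw}) only as a description of the $^1S_0$
intensity above threshold. The width is set to 30~MeV, which gives the flattest
curve. For the mass we take 1859~MeV and, as a cautious choice, 1832~MeV. The
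latter is lower by the two errors of Ref.~\cite{bai03} added in quadrature.
Table~\ref{table1} follows by substitution. No new fit is involved, and the numbers
rely on the experimental separation of the $0^{-+}$ signal from the smooth
background.

\begin{table}
\caption{Lower limits on the $^1S_0$ attraction for a point source of definite
isospin. The first column gives the mass in Eq.~(\ref{bw}), with $\Gamma=30$~MeV.
The second gives $Q=M_{p\bar p}-2m_p$; the two values correspond to
$q=1.105$ and $1.573$~fm$^{-1}$. The third column is the enhancement, which cannot
exceed 2 without attraction. The last three columns follow from
Eqs.~(\ref{length}), (\ref{bargmann}) and~(\ref{well}). They apply to a
subcritical $U_*$ of arbitrary, monotonic and square shape, respectively.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$M_0$ (MeV) & $Q$ (MeV) & $\E$ & $|a_*|$ (fm) & $B$ & $\lambda$\\
1859 & 50  & 9.2  & 1.04 & 0.53 & 0.47\\
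1859 & 100 & 27.9 & 1.73 & 0.73 & 0.68\\
1832 & 50  & 4.3  & 0.41 & 0.31 & 0.27\\
1832 & 100 & 10.1 & 0.79 & 0.55 & 0.49\\
\end{tabular}
\end{ruledtabular}
\label{table1}
\end{table}

All the values of $\E$ are more than twice the limit for potentials without
attraction. A weak attraction is excluded as well. In terms of a square well, at
least about one half of the binding depth is needed, and two thirds for the central
mass. The one-pion exchange tail is repulsive in the $^{31}S_0$ wave and cannot
supply it. In the $^{11}S_0$ wave this tail is attractive, in line with the
interpretation of Ref.~\cite{loi05}.

The exclusion does not rest on an extrapolation of the spectrum to $q=0$.
Equation~(\ref{w}) gives $w'=-q^2v^{-2}\int_0^rv^2w\,dt$, where $|w|\le1$ and $|v|$
does not decrease. If $U\ge0$, then $|v|''=[U+(\im v'/v)^2]\,|v|\ge0$, so that
$|v|/r$ does not decrease either. Consequently
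\begin{equation}
\label{wbound}
|w'|\le2\sigma q^2r,\qquad |w-1|\le\sigma q^2r^2,
\end{equation}
with $\sigma=1/2$ in general and $\sigma=1/6$ for $U\ge0$.

Take now $U\ge0$, a range $R$ and a momentum $q_1$ with $x=q_1R<\sqrt6$. Put
$c=1-x^2/6$ and $t=q_1|\ell|$. From $|F(q_1)|^2\ge h$ and Eq.~(\ref{wbound}) at
$r=R$,
\begin{align}
\E(q_1)&\ge|w+\ell w'|^2+t^2|w|^2\nonumber\\
&\ge\big[\max(c-xt/3,0)\big]^2+c^2t^2\nonumber\\
&\ge\frac{c^4}{c^2+x^2/9}\ge c^4 .
\end{align}
The third line follows by minimizing over $t$. Together with Eq.~(\ref{main}) this
gives, for any $q$,
\begin{equation}
\label{two}
\frac{|T(q_1)|^2}{|T(q)|^2}\le\frac{2}{(1-q_1^2R^2/6)^4}.
\end{equation}
For $R=2$~fm and $q_1=0.347$~fm$^{-1}$, that is 5~MeV above threshold, the
right-hand side is 2.8. The ratio of the intensities at 5 and 100~MeV is 8.3 for
the lower mass. The neglected Coulomb force, estimated by the Gamow factor, changes
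this ratio by about 13\%.

To illustrate the binding test we take $R=2$~fm, $Q=100$~MeV and the scattering
lengths of the chiral analysis of Ref.~\cite{dai17}. With
$a(^{31}S_0)\approx(1.05-0.58i)$~fm, Eq.~(\ref{binding}) gives $\E\le9.0$. An
isovector potential of this range and length can produce the BES shape only if its
attractive part is not subcritical. With $a(^{11}S_0)\approx(-0.20-1.23i)$~fm the
limit is about 36, and binding is not implied. This agrees with the need for an
isovector bound state found in Ref.~\cite{kan15}. It is only an indication for the
physical system, since the pion tail beyond 2~fm has been left out. A complete test
should use Eq.~(\ref{test}).

\textit{Formation range and isospin}.
An extended, energy independent source $s(r)$ gives $T(q)=N(q)/F(q)$, with
$N(q)=\int s\,v\,w\,dr$. Define its effective radius $\rho$ by
\begin{equation}
\label{rho}
\rho^2=\frac{\int|s\,v|\,r^2dr}{|\int s\,v\,dr|}.
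\end{equation}
For free motion and a positive source this is the root mean square radius.
Cancellations within the source make it larger. Equation~(\ref{wbound}) implies
$|N(q)/N(0)|\ge1-\sigma q^2\rho^2$. As long as this quantity is positive,
\begin{equation}
\label{source}
\frac{|T(0)|^2}{|T(q)|^2}\le\frac{2\,\E_*(q)}{(1-\sigma q^2\rho^2)^2}.
\end{equation}
For $\rho=0.13$~fm, the scale $1/m_c$ of the $c\bar c$ annihilation, the bound is
relaxed by less than 5\% up to 100~MeV. Without attraction, the 50~MeV entries of
Table~\ref{table1} require $\rho>1.2$~fm for the lower mass and $\rho>1.6$~fm for
the central one. One may also allow for the formation factor
$1/[1+(r_oq)^2]$ of Ref.~\cite{loi05}, with $r_o=0.55$~fm. It raises the limit at
100~MeV from 2 to 6.1, which is still too small.

The photon does not conserve isospin, and the $p\bar p$ and $n\bar n$ amplitudes
may be combinations $(T_0\pm T_1)/\sqrt2$ of both isospin amplitudes. A
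cancellation can then make the $p\bar p$ spectrum arbitrarily steep. The
interference drops out of the sum of the two spectra, which is
$|T_0|^2+|T_1|^2$. Let a subcritical $U_*$ satisfy conditions~(\ref{class}) in both
waves, and let the source be pointlike. Equation~(\ref{main}) applies to each term
of the sum. For the ratio $\xi=|T_{n\bar n}/T_{p\bar p}|^2$ it gives
\begin{equation}
\label{neutron}
1+\xi(q)\ge\frac{\E_{p\bar p}(q)}{2\,\E_*(q)}\,\big[1+\xi(0)\big],
\end{equation}
where $\E_{p\bar p}$ is the enhancement seen in the $p\bar p$ channel. Without
attraction, $\xi$ at 100~MeV must exceed 4 for the lower mass and 12 for the
central one. A large $\gamma n\bar n$ rate was predicted in the particular model of
Ref.~\cite{mil17}. Equation~(\ref{neutron}) shows that every weakly attractive model
of the present class must make that prediction.

\textit{Conclusions}.
In a local optical potential, annihilation and repulsion can at most double the
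threshold enhancement generated by a subcritical attraction. For a compact source
of definite isospin, the BES line shape therefore requires a $^1S_0$ attraction
that either binds or exceeds the limits of Table~\ref{table1}. The attraction
inferred in Ref.~\cite{loi05} from the Paris potential is thus a property of every
local, energy independent model which describes the peak in this way.

The bounds concern the real part of the potential. They do not prove that a
quasi-bound pole survives near threshold once annihilation is included. The proof
also uses locality, and no claim is made for non-local interactions or for an
energy dependent source. Equations~(\ref{main}) and~(\ref{main2}) remain valid when
$P$ and $W$ depend on energy but stay between zero and their threshold values, since
the additional terms in Eq.~(\ref{difference}) are non-negative. For another energy
dependence, such as that of the Paris model, they apply only to the potential frozen
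at a given energy.

Two further steps are possible. A measurement of $J/\psi\to\gamma n\bar n$ would
decide, through Eq.~(\ref{neutron}), whether isospin interference can replace the
attraction. A bin-by-bin determination of the $0^{-+}$ intensity could be combined
with the amplitudes of Ref.~\cite{zho12} in Eq.~(\ref{test}). This would test for a
binding attraction with no parametrization of the annihilation region.

\begin{thebibliography}{99}

\bibitem{bai03} BES Collaboration, J.~Z.~Bai et al., Phys. Rev. Lett. \textbf{91},
022001 (2003): \textit{Observation of a near-threshold enhancement in the $p\bar p$
mass spectrum from radiative $J/\psi\to\gamma p\bar p$ decays}.

\bibitem{abl12} BESIII Collaboration, M.~Ablikim et al., Phys. Rev. Lett.
\textbf{108}, 112003 (2012): \textit{Spin-parity analysis of $p\bar p$ mass
threshold structure in $J/\psi$ and $\psi'$ radiative decays}.

\bibitem{loi05} B.~Loiseau and S.~Wycech, Phys. Rev. C \textbf{72}, 011001 (2005):
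\textit{Antiproton-proton channels in $J/\psi$ decays}.

\bibitem{elb09} B.~El-Bennich, M.~Lacombe, B.~Loiseau and S.~Wycech, Phys. Rev. C
\textbf{79}, 054001 (2009): \textit{Paris $N\bar N$ potential constrained by recent
antiprotonic-atom data and $\bar np$ total cross sections}.

\bibitem{ded18} J.-P.~Dedonder, B.~Loiseau and S.~Wycech, Phys. Rev. C \textbf{97},
065206 (2018): \textit{Photon or meson formation in $J/\psi$ decays into $p\bar p$}.

\bibitem{bug04} D.~V.~Bugg, Phys. Lett. B \textbf{598}, 8 (2004):
\textit{Reinterpreting several narrow `resonances' as threshold cusps}.

\bibitem{zou04} B.~S.~Zou and H.~C.~Chiang, Phys. Rev. D \textbf{69}, 034004 (2004):
\textit{One-pion-exchange final-state interaction and the $p\bar p$ near threshold
enhancement in $J/\psi\to\gamma p\bar p$ decays}.

\bibitem{che08} G.~Y.~Chen, H.~R.~Dong and J.~P.~Ma, arXiv:0806.4661:
\textit{Rescattering effect and near threshold enhancement of $p\bar p$ system}.

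\bibitem{sib05} A.~Sibirtsev, J.~Haidenbauer, S.~Krewald, U.-G.~Mei\ss ner and
A.~W.~Thomas, Phys. Rev. D \textbf{71}, 054010 (2005): \textit{Near threshold
enhancement of the $p\bar p$ mass spectrum in $J/\Psi$ decay}.

\bibitem{kan15} X.-W.~Kang, J.~Haidenbauer and U.-G.~Mei\ss ner, Phys. Rev. D
\textbf{91}, 074003 (2015): \textit{Near-threshold $\bar pp$ invariant mass spectrum
measured in $J/\psi$ and $\psi'$ decays}.

\bibitem{dai18} L.-Y.~Dai, J.~Haidenbauer and U.-G.~Mei\ss ner, Phys. Rev. D
\textbf{98}, 014005 (2018): \textit{$J/\psi\to\gamma\eta'\pi^+\pi^-$ and the
structure observed around the $\bar pp$ threshold}.

\bibitem{yan23} Q.-H.~Yang, D.~Guo and L.-Y.~Dai, arXiv:2209.10101:
\textit{Structure around $p\bar p$ threshold in $J/\psi$ radiative decays}.

\bibitem{mil17} A.~I.~Milstein and S.~G.~Salnikov, Nucl. Phys. A \textbf{966}, 54
(2017): \textit{Interaction of real and virtual $p\bar p$ pairs in
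$J/\psi\to p\bar p\gamma(\rho,\omega)$ decays}.

\bibitem{car23} J.~Carbonell, G.~Hupin and S.~Wycech, arXiv:2309.14831:
\textit{Comparison of $\bar NN$ optical models}.

\bibitem{zho12} D.~Zhou and R.~G.~E.~Timmermans, Phys. Rev. C \textbf{86}, 044003
(2012): \textit{Energy-dependent partial-wave analysis of all antiproton-proton
scattering data below 925~MeV/$c$}.

\bibitem{gas04} A.~Gasparyan, J.~Haidenbauer, C.~Hanhart and J.~Speth, Phys. Rev. C
\textbf{69}, 034006 (2004): \textit{How to extract the $\Lambda N$ scattering length
from production reactions}.

\bibitem{new82} R.~G.~Newton, \textit{Scattering Theory of Waves and Particles},
2nd ed., Springer, 1982, Chap.~12.

\bibitem{blu16} K.~Blum, R.~Sato and T.~R.~Slatyer, JCAP \textbf{06}, 021 (2016):
\textit{Self-consistent calculation of the Sommerfeld enhancement}.

\bibitem{mil30} W.~E.~Milne, Phys. Rev. \textbf{35}, 863 (1930): \textit{The
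numerical determination of characteristic numbers}.

\bibitem{kam32} E.~Kamke, Acta Math. \textbf{58}, 57 (1932): \textit{Zur Theorie der
Systeme gew\"ohnlicher Differentialgleichungen II}.

\bibitem{sze75} G.~Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed., American
Mathematical Society, 1975, Sec.~7.31.

\bibitem{bar52} V.~Bargmann, Proc. Natl. Acad. Sci. USA \textbf{38}, 961 (1952):
\textit{On the number of bound states in a central field of force}.

\bibitem{dai17} L.-Y.~Dai, J.~Haidenbauer and U.-G.~Mei\ss ner, JHEP \textbf{07}, 078
(2017): \textit{Antinucleon-nucleon interaction at next-to-next-to-next-to-leading
order in chiral effective field theory}.

\end{thebibliography}
\end{document}
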